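\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem*{th*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem*{thm1bis}{Theorem $1'$}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\Fl}{\mathscr F_\Lambda}
\newcommand{\Pl}{\mathscr P_\Lambda}
\newcommand{\BB}{\mathbb B}
\newcommand{\indic}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sets with finite renormalized energy]{A characterization of the discrete sets with finite Coulomb or Riesz renormalized energy}
\author{Claude}
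\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for infinitely many points in a uniform background to have finite renormalized energy, whether or not the electric field is required to be a gradient. The points need not be separated, and the result holds in every dimension for Coulomb and Riesz interactions. We deduce the optimal form of a discrepancy criterion of Ge and Sandier, and show that this criterion fails in the critical case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^2$ be locally finite and let $m\ge0$. The renormalized energy of Sandier and Serfaty \cite{SS} is the electrostatic energy per unit area of the charge $\mu=\nu-m$, where $\nu=\sum_{p\in\Lambda}\delta_p$. As in \cite{SS,GS}, it is defined under the assumption
\begin{equation}\label{growth}
\nu(B_R)=O(R^2).
\end{equation}
Let $\Fl$ be the set of locally integrable vector fields with $-\dv j=2\pi\mu$, and let $\Pl$ be the set of gradients in $\Fl$. Fix uniformly Lipschitz functions $\chi_R\ge0$, equal to $1$ on $B_{R-1}$ and to $0$ outside $B_R$. One sets
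$$
W(j,\chi_R)=\limsup_{\eta\to0}\Big(\frac12\int_{\R^2\setminus\cup_pB(p,\eta)}\chi_R|j|^2+\pi\log\eta\sum_{p\in\Lambda}\chi_R(p)\Big),
$$
$$
W(j)=\limsup_{R\to\infty}\frac{W(j,\chi_R)}{|B_R|},\qquad W(\Lambda)=\inf_{j\in\Pl}W(j),\qquad \tilde W(\Lambda)=\inf_{j\in\Fl}W(j).
$$
The set $\Lambda$ is called \emph{uniform} if the distances between its points are bounded below by a positive number. Its \emph{discrepancy} is
$$
D(x,r)=\sharp\big(\Lambda\cap B(x,r)\big)-m|B_r|.
$$

Ge and Sandier \cite{GS} proved that a uniform $\Lambda$ has $W(\Lambda)<+\infty$ if $|D(x,r)|\le Cr^{1-\e}$ for all $x$ and all $r>1$, and that a bound $Cr^{1+\e}$ is not enough. For $\e=0$ they showed that $W(\N)=+\infty$ although $\tilde W(\N)<+\infty$. They proved that $\tilde W$ is finite for some further sets with $\e=0$, and left the general case open.

Our main result says exactly when each of the two energies is finite (see Theorem~$1'$).

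\begin{th*}
Let $\Lambda$ satisfy \eqref{growth}. Then $\tilde W(\Lambda)<+\infty$ if and only if
\begin{equation}\label{S2}
\sum_{p\ne q\in\Lambda\cap B_R}\log_+\frac1{|p-q|}=O(R^2)
\end{equation}
and
\begin{equation}\label{D2}
\int_1^R\int_{B_R}D(x,r)^2\,dx\,\frac{dr}{r^3}=O(R^2).
\end{equation}
Moreover $W(\Lambda)<+\infty$ if and only if \eqref{S2} and \eqref{D2} hold and
\begin{equation}\label{L2}
\sum_{p\in\Lambda,\ 0<|p|<R}\Big(\frac1{|p|^2}-\frac1{R^2}\Big)p=O(1).
\end{equation}
\end{th*}

Condition \eqref{S2} is automatic for uniform sets, and \eqref{D2} implies \eqref{growth}. The only obstruction to replacing a field of finite energy by a gradient of finite energy is thus \eqref{L2}. For $\Lambda=\N$ the sum in \eqref{L2} grows like $\log R$.

We prove the analogous result in $\R^d$, $d\ge1$, for the Coulomb and Riesz energies of Rougerie--Serfaty \cite{RS} and Petrache--Serfaty \cite{PS}. It covers the whole range $\max(0,d-2)\le s<d$ in which they are defined, with no assumption on $\Lambda$ (see Theorem~\ref{main}).

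The optimal form of the criterion of \cite{GS} follows. It is not the same for the two energies (see Theorem~\ref{dini} and Proposition~\ref{opt}, which also hold in $\R^d$).

\begin{th*}
Let $\omega$ be positive and nonincreasing on $[1,\infty)$. Let $\Lambda$ be uniform, with $|D(x,r)|\le Cr\,\omega(r)$ for all $x\in\R^2$ and $r\ge1$. Then
$$
\int_1^\infty\omega(r)\frac{dr}r<\infty\ \Longrightarrow\ W(\Lambda)<+\infty,\qquad
\int_1^\infty\omega(r)^2\frac{dr}r<\infty\ \Longrightarrow\ \tilde W(\Lambda)<+\infty.
$$
Suppose that $m>0$ and that $\omega$ decays more slowly than every power. If one of the integrals diverges, then the corresponding energy is infinite for some such $\Lambda$.
\end{th*}

For a bound $r/(\log r)^a$, the exact conditions are therefore $a>1$ for $W$ and $a>1/2$ for $\tilde W$. In particular the case $\e=0$ has a negative answer. There is a simple counterexample, made from the paperfolding sequence (see Theorem~\ref{fold}).

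\begin{th*}
Let $P=\{2^n(4i+1): n\ge0,\ i\in\Z\}$, $\Lambda=P\times\Z$ and $m=1/2$. Then $|D(x,r)|\le Cr$ for all $x$ and $r\ge1$, and $\tilde W(\Lambda)=+\infty$.
\end{th*}

The critical bound does suffice for $\tilde W$ when it is improved on one side only (see Theorem~\ref{oneside}). This contains the result of \cite{GS} on the sets $\Z^2\setminus A$.

The closest earlier results after \cite{GS} concern stationary random point processes in the plane. Sodin, Wennman and Yakir \cite{SWY} gave a spectral condition for the existence of a stationary field, and related it to the convergence in $L^2$ of the sums $\sum_{1\le|p|\le R}1/p$. Using this, Huesmann and Lebl\'e \cite{HL} proved that the mean regularized energy is finite if and only if the process is hyperuniform and $\sum_n4^{-n}\operatorname{Var}\nu(B_{2^n})<\infty$. Conditions \eqref{D2} and \eqref{L2} are deterministic counterparts of theirs, and \eqref{L2} also recalls Lindel\"of's condition on the zeros of entire functions of integer order \cite{Lev}. The arguments of \cite{SWY,HL} use the spectral measure of the process. They do not apply to an individual set, for which \eqref{D2} does not imply \eqref{L2}. For individual sets, the energy was known to control the discrepancy at each single scale \cite[Lemma~2.2]{PS}, and the lack of a general test for finiteness is pointed out in \cite{Leb}. Finally, Dini conditions on the discrepancy in cubes go back to the work of Laczkovich on uniformly spread sets \cite{Lac}.

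Our comparisons with \cite{GS} refer to its arXiv version. The journal version, which we have not been able to consult in full, states its criteria in $\R^d$.

\section{Some properties of the energies}

We use the extension method of \cite{CS,PS}. Let $d\ge1$ and $\max(0,d-2)\le s<d$, and put
$$
\alpha=\frac{d-s}2\in(0,1],\qquad \beta=\frac{d+s}2=d-\alpha.
$$
In the \emph{Coulomb case} $s=d-2$ we let $k=0$ and $w=1$. Otherwise, in the \emph{Riesz case}, we let $k=1$ and $w=|y|^\gamma$, where $\gamma=1-2\alpha\in(-1,1)$. Points of $\R^{d+k}$ are written $X=(x,y)$, with $y=0$ if $k=0$. The measure $w\,dX$ is homogeneous of degree $s+2$.

We identify $\R^d$ with $\R^d\times\{0\}$. Balls are denoted by $B$ in $\R^d$ and by $\BB$ in $\R^{d+k}$, and $Z_R=B_R\times\R^k$. We write $\|F\|_A^2=\int_Aw|F|^2$, and omit $A$ if $A=\R^{d+k}$. The norm of $L^2(\R^d)$ is $\|\cdot\|_2$. The set $\Lambda\subset\R^d$ is locally finite, and $\nu$, $\mu$, $D$ are as above, the background being $m$ times the Lebesgue measure of $\R^d$. We always take $R\ge1$. Constants may depend on $d,s,m,\Lambda$ and on the field under study, but not on $R$, $\eta$, summation indices or test functions.

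Let $g=|X|^{-s}/s$ if $s>0$ and $g=-\log|X|$ if $s=0$. Then $\nabla g=-X/|X|^{s+2}$ and $-\dv(w\nabla g)=c\,\delta_0$, where $c=\int_{\partial\BB_1}w$. Now $\Fl$ denotes the set of fields with $wj\in L^1_{\rm loc}$ and $-\dv(wj)=c\mu$, and $\Pl$ the set of gradients in $\Fl$. For $0<\eta\le1$ let
$$
f_\eta=(g-g(\eta))_+,\qquad j_\eta=j-\sum_{p\in\Lambda}\nabla f_\eta(\cdot-p).
$$
Let $\sigma_\eta$ be the probability measure on $\partial\BB_\eta$ with density proportional to $w$, and let $\nu_\eta=\nu*\sigma_\eta$. Then
\begin{equation}\label{eqeta}
-\dv(wj_\eta)=c(\nu_\eta-m),
\end{equation}
and this may be tested against Lipschitz functions with compact support. The energy of \cite{RS,PS} is, up to normalization,
$$
\W(j)=\liminf_{\eta\to0}\Big(\limsup_{R\to\infty}\frac{\|j_\eta\|_{Z_R}^2}{|B_R|}-c\,m\,g(\eta)\Big).
$$
We denote by $\W(\Lambda)$ and $\tW(\Lambda)$ its infima over $\Pl$ and $\Fl$. Those papers average over cubes instead of balls. The proof of Proposition~\ref{reduce}(a) below is the same for cubes, so this choice does not affect finiteness.

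Put $h_\eta=f_1-f_\eta$, that is, $h_\eta(X)=f_1(\max(|X|,\eta))$. The limits in $R$ and $\eta$ are taken in opposite orders in $\W$ and in $W$. Accordingly, \eqref{S2} is replaced for $\W$ by
\begin{equation}\label{S}\tag{S}
\sup_{0<\eta<1}S_\eta<\infty,\qquad\text{where}\quad S_\eta=\limsup_{R\to\infty}\frac1{R^d}\sum_{p\ne q\in\Lambda\cap B_R}h_\eta(p-q).
\end{equation}
Every uniform set satisfies \eqref{S}.

\begin{defi}
A field $j\in\Fl$ is \emph{tame} if $\|j_1\|_{Z_R}=O(R^{d/2})$.
\end{defi}

The next proposition separates the short and the long range parts of the energy.

\begin{pro}\label{reduce}
Let $j\in\Fl$.

{\rm(a)} $\W(j)<+\infty$ if and only if $j$ is tame and \eqref{S} holds.

{\rm(b)} If $d=2$, $s=0$ and \eqref{growth} holds, then $W(j)<+\infty$ if and only if $j$ is tame and \eqref{S2} holds.
\end{pro}

We need a substitute for separation. Tile $\R^d$ by half-open cubes $Q$ of diameter $1/2$, and consider the condition
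\begin{equation}\label{P}
\sum_{Q\cap B_R\ne\varnothing}\nu(Q)^2=O(R^d).
\end{equation}
For every $A\subset\R^d$ and $t>0$, the inequality $2ab\le a^2+b^2$ gives
\begin{equation}\label{pairs}
\sharp\{(p,q)\in\Lambda^2: p\in A,\ |p-q|\le t\}\le C_t\sum_{\dist(Q,A)\le t}\nu(Q)^2.
\end{equation}
If \eqref{P} holds, then $\nu(B_R)=O(R^d)$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{sumloc}
\sum_{p\in\Lambda\cap B_R}\|F\|_{\BB(p,3)}\le CR^{d/2}\|F\|,\qquad \sum_{p\in\Lambda\cap B_R}\|u\|_{L^2(B(p,2))}\le CR^{d/2}\|u\|_2 .
\end{equation}
We also note that $\sigma_1(\BB(z,t))\le Ct^{s+1}$ for $z\in\R^d$, and that $s<d$. Hence
\begin{equation}\label{fbound}
\sup_{z\in\R^d}\int f_1(X-z)\,d\sigma_1(X)<\infty,\qquad\int_{\R^d}f_1<\infty .
\end{equation}

\begin{lem}\label{density}
If $j\in\Fl$ and $\|j_\eta\|_{Z_R}=O(R^{d/2})$ for one $\eta\in(0,1]$, then this is true for every $\eta\in(0,1]$. Moreover \eqref{P} holds and $\nu(B_R)/|B_R|\to m$.
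\end{lem}

\begin{proof}
Test \eqref{eqeta} against a bump function which equals $1$ on the $1$-neighborhood of $Q$ in $\R^{d+k}$ and is supported in its $2$-neighborhood $Q'$. We get $\nu(Q)\le C+C\|j_\eta\|_{Q'}$, which gives \eqref{P}. We have $j_\eta-j_1=\sum_p\nabla h_\eta(\cdot-p)$, where $\nabla h_\eta$ is bounded and compactly supported. So the first assertion follows from \eqref{P} and \eqref{pairs}.

Next test \eqref{eqeta} against $\chi=(1-\dist(X,B_R)/\sqrt R)_+$. Since $\|\nabla\chi\|^2\le CR^{d-\alpha}$, we find $\int\chi\,d\nu_\eta=m|B_R|+o(R^d)$. This integral lies between $(1-R^{-1/2})\nu(B_R)$ and $\nu(B_{R+\sqrt R+1})$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}(a)]
If $j$ is not tame, then $\W(j)=+\infty$ by Lemma~\ref{density}. Assume that $j$ is tame. We compare two truncations, as in \cite{PS}. Let $H=\sum_ph_\eta(\cdot-p)$, so that $|j_\eta|^2-|j_1|^2=\nabla H\cdot(j_\eta+j_1)$. Choose $\chi=\chi(x)$ with $\indic_{B_R}\le\chi\le\indic_{B_{R+\sqrt R}}$ and $|\nabla\chi|\le R^{-1/2}$. Testing \eqref{eqeta} against $\chi H$ gives
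$$
\int\chi w|j_\eta|^2=c\int\chi H\,d\nu_\eta+\int\chi w|j_1|^2+c\int\chi H\,d(\nu_1-2m)-\int wH(j_\eta+j_1)\cdot\nabla\chi .
$$
For fixed $\eta$ the last term is $o(R^d)$. The second and third terms are $O(R^d)$ uniformly in $\eta$, by tameness, \eqref{P}, \eqref{pairs} and \eqref{fbound}.

The first term is a sum over pairs $(p,q)$. By Lemma~\ref{density}, the pairs with $p=q$ contribute $c(g(\eta)-g(1))(m|B_R|+o(R^d))$. The other contributions are nonnegative, and vanish if $|p-q|>2$. When $|X|=\eta$, the numbers $\max(|X-z|,\eta)$ and $\max(|z|,\eta)$ are within a factor $2$ of each other. Also $f_1(t/2)\le C(1+f_1(t))$. Hence $1+\int h_\eta(X-z)\,d\sigma_\eta(X)$ is comparable to $1+h_\eta(z)$, uniformly in $z$ and $\eta$. Summing over pairs, we obtain
$$
C^{-1}S_\eta-C\le\limsup_{R\to\infty}\frac{\|j_\eta\|_{Z_R}^2}{|B_R|}-c\,m\,g(\eta)\le CS_\eta+C .
$$
Since $S_\eta$ increases as $\eta$ decreases, (a) follows.
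\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}(b)]
We may assume that $j\in L^2_{\rm loc}(\R^2\setminus\Lambda)$, for otherwise $W(j)=+\infty$ and $j$ is not tame. Let
$$
e(R)=\int_{B_R}|j_1|^2+\sum_{p\in\Lambda\cap B_R}\Big(1+\sum_{q\ne p}f_1(p-q)\Big)\in[0,+\infty].
$$
We must show that $W(j)<+\infty$ if and only if $e(R)=O(R^2)$. Take $R>5$. Call $p$ \emph{interior} if $|p|<R-2$, and a \emph{boundary point} if $R-2\le|p|\le R+1$. Let $T(R)$ be the number of pairs $(p,q)\in\Lambda^2$, equal or not, with $p$ a boundary point and $|p-q|\le2$. We claim that
\begin{equation}\label{twosided}
\tfrac14e(R-2)-CR^2-CT(R)\le W(j,\chi_R)\le Ce(R+4).
\end{equation}

Write $\chi=\chi_R$ and $f^p=f_1(\cdot-p)$. We expand $\frac12\int_\Omega\chi|j_1+\sum_p\nabla f^p|^2$, where $\Omega=\R^2\setminus\cup_pB(p,\eta)$, and let $\eta\to0$. Only interior and boundary points contribute. Since $\chi$ is Lipschitz, $\frac12\int_\Omega\chi|\nabla f^p|^2+\pi\chi(p)\log\eta$ has a limit which is bounded uniformly in $p$. For $q\ne p$, an integration by parts gives
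$$
\frac12\int_\Omega\chi\nabla f^p\cdot\nabla f^q\to\pi\chi(q)f_1(p-q)-\pi\int\chi f^p\,d\sigma_1(\cdot-q)-\frac12\int f^p\,\nabla f^q\cdot\nabla\chi .
$$
The last two terms are uniformly bounded and vanish if $|p-q|>2$. The last one also vanishes if $p$ is interior.

For the cross terms, let $\psi_p=1$ if $p$ is interior, and $\psi_p=(\chi(p)-\|\nabla\chi\|_\infty|x-p|)_+$ if $p$ is a boundary point. The field $\psi_p\nabla f^p\indic_{|x-p|>\eta}$ is the gradient of a Lipschitz function lying between $0$ and $\chi(p)f^p$. If $p$ is interior, this function increases to $f^p$ as $\eta\to0$. By \eqref{eqeta}, and since $j_1\in L^1_{\rm loc}$, we get for interior $p$
$$
\int_\Omega\psi_p\,j_1\cdot\nabla f^p\to2\pi\int f^p\,d(\nu_1-m).
$$
In the same way, using \eqref{fbound}, these integrals for the boundary points add up to $O(T(R))$. Now $\chi=\psi_p$ on $B(p,1)$ if $p$ is interior, while $0\le\chi-\psi_p\le\min(\chi,C|x-p|)$ if $p$ is a boundary point. Therefore, summing over the boundary points,
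$$
\Big|\sum_p\int_\Omega(\chi-\psi_p)\,j_1\cdot\nabla f^p\Big|\le C\int_\Omega\sqrt\chi\,|j_1|\sum_p\frac{\indic_{B(p,1)}}{|x-p|^{1/2}}\le\frac14\int_\Omega\chi|j_1|^2+CT(R).
$$

Apart from this error and the term $\frac12\int_\Omega\chi|j_1|^2$, an interior point thus contributes
$$
\pi\sum_{q\ne p}f_1(p-q)+\pi\int f^p\,d\nu_1+O(1),
$$
where $0\le\int f^p\,d\nu_1\le C\,\sharp\{q:|p-q|\le2\}$. The boundary points together contribute $\pi\sum_p\sum_{q\ne p}\chi(q)f_1(p-q)+O(T(R))$. Finally $\nu(Q)\le C(1+\sum_{q\ne p}f_1(p-q))$ for $p\in Q$, so that \eqref{pairs} bounds the numbers of pairs in terms of $e$. This proves \eqref{twosided}. It also shows that $T(R)\le C(e(R+4)-e(R-5))$ when $e$ is finite.

If $e(R)=O(R^2)$, then $W(j)<+\infty$ by \eqref{twosided}. Conversely, let $W(j)<+\infty$. By \eqref{growth} we have $T(R)\le CR^4$, so \eqref{twosided} first gives $e(R)=O(R^4)$. It then gives $e(R-5)\le CR^2+C(e(R+4)-e(R-5))$ for large $R$. This means that $e(R)\le\theta e(R+9)+CR^2$ for some $\theta<1$. Iterating and using the polynomial bound, we find $e(R)=O(R^2)$.
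\end{proof}

\section{Necessary and sufficient conditions for finite energy}

Fix a radial $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $\zeta_R=\zeta(\cdot/R)$. The general form of \eqref{D2} is
\begin{equation}\label{D}\tag{D}
\int_1^R\int_{B_R}D(x,r)^2\,dx\,\frac{dr}{r^{d+s+1}}=O(R^d).
\end{equation}
To state the general form of \eqref{L2}, we set
\begin{align*}
L(R)&=\sum_{p\in\Lambda,\ 0<|p|<R}\Big(\frac1{|p|^d}-\frac1{R^d}\Big)p&&\text{if }k=0,\\
A(y)&=\lim_{N\to\infty}\int_{\R^d}\frac{(x,-y)}{(|x|^2+y^2)^{1+s/2}}\,\zeta_{2^N}(x)\,d\mu(x)&&\text{if }k=1.
\end{align*}
We will see that this limit exists under \eqref{D}. The condition is
\begin{equation}\label{L}\tag{L}
\sup_{R\ge1}|L(R)|<\infty\quad\text{if }k=0,\qquad\int_1^\infty y^\gamma|A(y)|^2\,dy<\infty\quad\text{if }k=1.
\end{equation}

\begin{thm}\label{main}
Let $d\ge1$, $\max(0,d-2)\le s<d$, $m\ge0$, and let $\Lambda\subset\R^d$ be locally finite. Then $\tW(\Lambda)<+\infty$ if and only if \eqref{S} and \eqref{D} hold, and $\W(\Lambda)<+\infty$ if and only if \eqref{S}, \eqref{D} and \eqref{L} hold.
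\end{thm}

\begin{thm1bis}
If $d=2$, $s=0$ and \eqref{growth} holds, the same is true for $\tilde W$ and $W$, with \eqref{S2} in place of \eqref{S}.
\end{thm1bis}

Both theorems follow from Proposition~\ref{reduce} and the next two propositions.

\begin{pro}\label{fields}
There is a tame field in $\Fl$ if and only if \eqref{D} holds.
\end{pro}

\begin{pro}\label{gradients}
Assume \eqref{D}. There is a tame field in $\Pl$ if and only if \eqref{L} holds.
\end{pro}

We use three standard properties of the $A_2$ weight $w$, for which we refer to \cite{FKS}. First, smooth functions are dense in the weighted Sobolev space. Second, the Poincar\'e inequality $\|\vp-\bar\vp\|_{\BB_R}\le CR\|\nabla\vp\|_{\BB_R}$ holds, $\bar\vp$ being the weighted mean of $\vp$ on $\BB_R$. Third, weak solutions of $\dv(w\nabla v)=0$ satisfy
\begin{equation}\label{moser}
\sup_{\BB_{R/2}}|v|^2\le CR^{-s-2}\|v\|_{\BB_R}^2 .
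\end{equation}

On $\R^d$ we let
$$
b_r=\frac{\indic_{B_r}}{|B_r|},\qquad\rho=b_1*b_1,\qquad N_R(u)^2=\int\big(|\xi|^{2\alpha}+R^{-2\alpha}\big)|\hat u(\xi)|^2\,d\xi .
$$
With this notation \eqref{D} reads
\begin{equation}\label{Dbis}
\int_1^R\int_{B_R}r^{2\alpha}|\mu*b_r|^2\,dx\,\frac{dr}r=O(R^d).
\end{equation}
We first record some familiar trace estimates.

\begin{lem}\label{trace}
Let $\vp$ be Lipschitz on $\R^{d+k}$, and let $u$ be its restriction to $\R^d$.

{\rm(i)} If $\vp$ is supported in $\BB_R$, then $N_R(u)\le C\|\nabla\vp\|$.

{\rm(ii)} We have $|\int\vp\,d\sigma_1-\int\rho u|\le C\|\nabla\vp\|_{\BB_3}$.

{\rm(iii)} Every $v\in C_c^\infty(B_R)$ has a Lipschitz extension $\tilde v$, supported in $\BB_{3R}$, with $\|\nabla\tilde v\|\le CN_R(v)$.
\end{lem}

\begin{proof}
If $k=0$, then (i) is the Poincar\'e inequality and (iii) is trivial. Let $k=1$. Since $y^{-\gamma}$ is locally integrable, functions of one variable satisfy
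$$
t^{2\alpha}|h(0)|^2\le C\int_0^\infty y^\gamma\big(|h'|^2+t^2|h|^2\big)\,dy
$$
for $t=1$, and hence by scaling for all $t>0$. Apply this to the Fourier transform of $\vp$ in $x$, with $t=|\xi|+1/R$, and use $\|\vp\|\le CR\|\nabla_x\vp\|$. This gives (i). For (iii) take $\tilde v=(1-|y|/R)_+(v*\psi_{|y|})(x)$, where $\psi_t$ is a smooth mollifier supported in $B_t$, and use Plancherel's theorem in $x$.

In (ii) we may subtract a constant from $\vp$, and so assume that $\|\vp\|_{\BB_3}\le C\|\nabla\vp\|_{\BB_3}$. Then $\int\rho u$ is bounded by applying (i) to $\vp$ times a cutoff. The other term is bounded because $c\int\vp\,d\sigma_1=\int_{\BB_1}w\,((s+2)\vp+X\cdot\nabla\vp)$.
\end{proof}

Assume \eqref{P}, and let $\vp$ be Lipschitz and supported in $\BB_R$. Applying (ii) around each point of $\Lambda$ and using \eqref{sumloc}, we get
\begin{equation}\label{compare}
|\la\nu_1-m,\vp\ra-\la\mu,\rho*u\ra|\le CR^{d/2}\|\nabla\vp\| .
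\end{equation}

The link with the discrepancy is a reproducing formula of Calder\'on type. It is a continuous version of the repeated averaging over balls used in \cite{GS}, and is close to the decomposition of the Coulomb kernel in \cite{FL}. Let $\tau_r$ be the uniform probability measure on $\partial B_r$. Then $r\partial_rb_r=d(\tau_r-b_r)$. Differentiating $b_r*b_r$, we obtain for $T\ge1$
\begin{equation}\label{calderon}
\la\mu,\rho*u\ra=\int(\mu*b_T)(b_T*u)\,dx+2d\int_1^T\!\!\int(\mu*b_r)\big((b_r-\tau_r)*u\big)\,dx\,\frac{dr}r .
\end{equation}
This holds for $u\in C_c^\infty(\R^d)$, and by approximation for continuous $u$ with compact support.

\begin{lem}\label{test}
Assume \eqref{D}. Then \eqref{P} holds. For Lipschitz functions $u$ and $\vp$ supported in $B_R$ and $\BB_R$ respectively, we have
\begin{align}
|\la\mu,\rho*u\ra|&\le CR^{d/2}N_R(u),\label{t1}\\
|\la\mu,u\ra|&\le CR^{\beta+1}\|\nabla u\|_\infty,\label{t2}\\
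|\la\nu_1-m,\vp\ra|&\le CR^{d/2}\|\nabla\vp\| .\label{t3}
\end{align}
\end{lem}

\begin{proof}
For $x\in Q$ and $1\le r\le2$ we have $\nu(Q)\le|D(x,r)|+C$. This gives \eqref{P}.

By \eqref{Dbis} there is $T\in[R,2R]$ with $\int_{B_{3R}}|\mu*b_T|^2\le CR^{d-2\alpha}$. For this $T$, all the integrands in \eqref{calderon} are supported in $B_{3R}$. The first term is at most $CR^{d/2-\alpha}\|u\|_2$. Since $|\hat b_r-\hat\tau_r|\le C\min(1,r^2|\xi|^2)$, we have
$$
\int_0^\infty r^{-2\alpha}\|(b_r-\tau_r)*u\|_2^2\,\frac{dr}r\le C\int|\xi|^{2\alpha}|\hat u|^2 .
$$
So \eqref{Dbis} and the Cauchy--Schwarz inequality bound the second term, and \eqref{t1} follows.

As $(R|\xi|)^{2\alpha}\le1+R^2|\xi|^2$, we have $N_R(u)\le CR^{d/2+1-\alpha}\|\nabla u\|_\infty$. Moreover $|\la\mu,u-\rho*u\ra|\le CR^d\|\nabla u\|_\infty$, and $d\le\beta+1$. This proves \eqref{t2}. Finally, \eqref{t3} follows from \eqref{t1}, \eqref{compare} and Lemma~\ref{trace}(i).
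\end{proof}

From now on we let $\vartheta_0=\zeta$, and $\vartheta_n=\zeta_{2^n}-\zeta_{2^{n-1}}$ for $n\ge1$.

\begin{proof}[Proof of Proposition~\ref{fields}]
\emph{Necessity.} Let $j$ be tame. Then \eqref{P} holds by Lemma~\ref{density}, and \eqref{t3} holds by \eqref{eqeta}. By \eqref{compare} and Lemma~\ref{trace}(iii), \eqref{t1} holds for smooth $u$.

We prove \eqref{Dbis} by duality. Let $G\in C_c^\infty(B_R\times(1,R))$ with $\iint G^2\,dx\,dr/r\le1$, and set
$$
u=\int_1^Rr^\alpha\,b_r*G(\cdot,r)\,\frac{dr}r\in C_c^\infty(B_{2R}).
$$
Then $\iint r^\alpha(\mu*b_r)G\,dx\,dr/r=\la\mu,u\ra$, and we must bound this by $CR^{d/2}$. Let $\Gamma(\xi)=\int_1^R|\hat G(\xi,r)|^2\,dr/r$, so that $\int\Gamma\le C$. Recall that $|\hat b_1(\xi)|^2\le C(1+|\xi|)^{-d-1}$, and note that $0<2\alpha<d+1$. The Cauchy--Schwarz inequality gives
$$
|\hat u(\xi)|^2\le\Gamma(\xi)\int_1^Rr^{2\alpha}|\hat b_1(r\xi)|^2\,\frac{dr}r\le C\,\Gamma(\xi)\min\big(R^{2\alpha},|\xi|^{-2\alpha},|\xi|^{-d-1}\big).
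$$
Hence $N_{2R}(u)\le C$, and $|\la\mu,\rho*u\ra|\le CR^{d/2}$ by \eqref{t1}.

The remainder $v=u-\rho*u$ has integral zero and is supported in $B_{2R+2}$. Since $|1-\hat\rho|\le C\min(1,|\xi|)$, it satisfies $|\hat v|^2\le C\,\Gamma\,(1+|\xi|^2)^{-(d+1)/2}$. The last factor is a multiple of the Fourier transform of $e^{-|x|}$. By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{P},
$$
|\la\mu,v\ra|^2=\Big|\sum_{p\in\Lambda\cap B_{2R+2}}v(p)\Big|^2\le C\sum_{p,q\in\Lambda\cap B_{2R+2}}e^{-|p-q|}\le CR^d .
$$
This proves \eqref{D}.

\emph{Sufficiency.} Assume \eqref{D}. Let $Y_0=Z_1$, let $Y_n=Z_{2^n}\setminus Z_{2^{n-1}}$ for $n\ge1$, and let $\Omega_n=Y_n\cap\{|y|<2^{n+1}\}$. For $\vp\in C_c^\infty(\R^{d+k})$ put
$$
a_n=\|\nabla\vp\|_{Y_n},\qquad a_n'=2^{-n}\|\vp\|_{\Omega_n}.
$$
The function $\vartheta_n(x)\zeta(2^{-n}|y|)$ is supported in $\Omega_n\cup\Omega_{n+1}$, and its gradient is $O(2^{-n})$. These functions add up to $1$ on the support of $\nu_1-m$. Applying \eqref{t3} to their products with $\vp$, we get
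$$
|\la\nu_1-m,\vp\ra|\le C\sum_n2^{nd/2}(a_n+a_n').
$$
For $n\ge1$ we have $2\Omega_n=\Omega_{n+1}$. The identity $\vp(X)=\vp(2X)-\int_1^2X\cdot\nabla\vp(tX)\,dt$ and the homogeneity of $w\,dX$ therefore give
$$
a_n'\le2^{-s/2}a_{n+1}'+C(a_n+a_{n+1}).
$$
Since $\Omega_0+3e_1\subset\Omega_2$, we also have $a_0'\le4a_2'+C(a_0+a_1+a_2)$. As $s\ge0$ and $\vp$ has compact support, it follows that $a_n'\le C\sum_{i\ge n}a_i$ for all $n$. Consequently
$$
|\la\nu_1-m,\vp\ra|\le C\sum_n2^{nd/2}\|\nabla\vp\|_{Y_n}.
$$
By the Hahn--Banach theorem, $\nabla\vp\mapsto c\la\nu_1-m,\vp\ra$ extends to a bounded linear form on the space of vector fields with norm $\sum_n2^{nd/2}\|F\|_{Y_n}$. This form is $F\mapsto\int wJ\cdot F$, for some $J$ with $\|J\|_{Y_n}\le C2^{nd/2}$. Then $j=J+\sum_p\nabla f_1(\cdot-p)$ belongs to $\Fl$, and it is tame because $j_1=J$.
\end{proof}

To construct gradients, we begin with the field generated by the charges near $B_R$. Let
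$$
E^R=\nabla g*(\zeta_R\mu),\qquad E_1^R=E^R-\sum_p\zeta_R(p)\nabla f_1(\cdot-p).
$$

\begin{lem}\label{near}
If \eqref{D} holds, then $\|E_1^R\|_{Z_R}\le CR^{d/2}$.
\end{lem}

\begin{proof}
Let $m'=\sum_p\zeta_R(p)/\int\zeta_R$. By \eqref{t2} we have $|m'-m|\le CR^{-\alpha}$. Write
$$
E_1^R=\nabla U+(m'-m)\nabla g*\zeta_R,\qquad U=\sum_p\zeta_R(p)(g-f_1)(\cdot-p)-m'g*\zeta_R ,
$$
where $\zeta_R$ is viewed as a measure on $\R^d$. The field $\nabla g*\zeta$ is $O(|X|^{-s-1})$ at infinity and is locally $O(1+1/w)$. Hence $\|\nabla g*\zeta\|_{Z_1}<\infty$, and by scaling $\|\nabla g*\zeta_R\|_{Z_R}=CR^{d/2+\alpha}$. It remains to bound $\|\nabla U\|$.

We have $-\dv(w\nabla U)=c\kappa$, where $\kappa=\sum_p\zeta_R(p)\sigma_1(\cdot-p)-m'\zeta_R$ has total mass zero. Thus $U=O(|X|^{-s-1})$ and $\nabla U=O(|X|^{-s-2})$ at infinity. It follows that $\nabla U$ is a limit, for the norm $\|\cdot\|$, of gradients of test functions. So it suffices to prove that
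$$
|\la\kappa,\vp\ra|\le CR^{d/2}\|\nabla\vp\|\qquad\text{for all }\vp\in C_c^\infty(\R^{d+k}).
$$
We may subtract from $\vp$ its weighted mean on $\BB_{8R}$, and then multiply by a cutoff equal to $1$ on $\BB_{4R}$. By the Poincar\'e inequality, we may thus assume that $\vp$ is supported in $\BB_{8R}$. Its restriction $u$ to $\R^d$ then satisfies $\|u\|_2\le CR^\alpha\|\nabla\vp\|$, by Lemma~\ref{trace}(i). We write
\begin{align*}
\la\kappa,\vp\ra={}&\sum_p\zeta_R(p)\Big(\int\vp(p+\cdot)\,d\sigma_1-\rho*u(p)\Big)+\la\mu,\rho*(\zeta_Ru)\ra\\
&+\sum_p\big(\zeta_R\,(\rho*u)-\rho*(\zeta_Ru)\big)(p)+(m-m')\int\zeta_Ru .
\end{align*}
The first term is at most $CR^{d/2}\|\nabla\vp\|$ by Lemma~\ref{trace}(ii) and \eqref{sumloc}. So is the second, by \eqref{t1} and Lemma~\ref{trace}(i) applied to $\zeta_R\vp$. In the third, each summand is at most $CR^{-1}\|u\|_{L^2(B(p,2))}$, so the sum is at most $CR^{d/2-1}\|u\|_2$ by \eqref{sumloc}. The fourth is at most $CR^{d/2-\alpha}\|u\|_2$. Since $\alpha\le1$, the lemma is proved.
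\end{proof}

\begin{proof}[Proof of Proposition~\ref{gradients}]
Let $V_n=\nabla g*(\vartheta_n\mu)$, so that $E^{2^N}=V_0+\dots+V_N$. Suppose that $n\ge1$ and $|x|\le2^{n-2}$, or that $n=0$, $x=0$ and $|y|\ge1$. Then the distance from $X$ to any point in the support of $\vartheta_n$ is comparable to $2^n+|y|$. Applying \eqref{t2} to $\vartheta_n\nabla g(X-\cdot)$ and to its derivatives in $X$, we get
\begin{equation}\label{far}
|V_n(X)|\le\frac{C2^{n\beta}}{(2^n+|y|)^{s+1}},\qquad|\nabla V_n(X)|\le\frac{C2^{n\beta}}{(2^n+|y|)^{s+2}} .
\end{equation}
As in the Weierstrass construction, we define
$$
E=V_0+\sum_{n\ge1}\big(V_n-V_n(0)\big)\quad\text{if }k=0,\qquad E=\sum_{n\ge0}V_n\quad\text{if }k=1 .
$$
We have $\beta-s=\alpha$, and $\alpha<1$ if $k=1$. So \eqref{far} shows that the tails of these series converge locally uniformly. Hence $E\in\Pl$. If $k=1$, the limit $A(y)$ exists and equals $E(0,y)$.

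Let $R=2^N$ with $N\ge1$. On $Z_{R/2}$ the truncation $E_1$ of $E$ satisfies
$$
E_1=E_1^R+\sum_{n>N}\big(V_n(x,y)-V_n(0,y)\big)+M_N,
$$
where
$$
M_N=-\sum_{n=1}^NV_n(0)\quad\text{if }k=0,\qquad M_N(y)=\sum_{n>N}V_n(0,y)\quad\text{if }k=1 .
$$
The second bound in \eqref{far} gives, in both cases, $\|V_n(x,y)-V_n(0,y)\|_{Z_{R/2}}\le CR^{d/2+1}2^{-n}$ for $n>N$. Together with Lemma~\ref{near}, this yields
\begin{equation}\label{osc}
\|E_1-M_N\|_{Z_{R/2}}\le CR^{d/2}.
\end{equation}

\emph{The Coulomb case.} If the vectors $M_N$ are bounded, then $E$ is tame by \eqref{osc}. Conversely, let $j\in\Pl$ be tame. Then $j-E=\nabla h$ with $h$ harmonic, and $\|\nabla h+M_N\|_{B_{R/2}}\le CR^{d/2}$ by \eqref{osc}. Hence $|\nabla^2h|\le C/R$ on $B_{R/4}$. Letting $N\to\infty$, we see that $\nabla h$ is constant, and then that $M_N$ is bounded.

It remains to compare $M_N$ with $L$. We have $-M_N=\la\mu,(\zeta_R-\zeta)x/|x|^d\ra$, and odd functions have integral zero against the background. So for $R\le t\le2R$,
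$$
L(t)+M_N=\sum_{p\ne0}\zeta(p)\frac p{|p|^d}+\la\mu,u\ra,\qquad u=\Big(\frac1{|x|^d}-\frac1{t^d}\Big)_+x-\zeta_R\frac x{|x|^d}.
$$
The function $u$ equals $-x/t^d$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $|\nabla u|\le CR^{-d}$. Since $\beta+1=d$, \eqref{t2} gives $L(t)+M_N=O(1)$. Thus $M_N$ is bounded if and only if \eqref{L} holds.

\emph{The Riesz case.} By \eqref{far} we have $|M_N|\le CR^{\alpha-1}$ everywhere, and $|M_N-A|\le CR^\beta|y|^{-s-1}$ for $|y|\ge R$. Therefore
\begin{equation}\label{MN}
\int_{|y|<R}|y|^\gamma|M_N|^2\,dy+\int_{|y|>R}|y|^\gamma|M_N-A|^2\,dy\le C .
\end{equation}
The function $|A|$ is even, and locally bounded on $|y|\ge1$. Hence \eqref{osc} and \eqref{MN} show that $E$ is tame if and only if \eqref{L} holds.

To conclude we show that any tame $j\in\Pl$ equals $E$. Whether or not \eqref{L} holds, \eqref{osc} and \eqref{MN} give $\|E_1\|_{\BB_R}=O(R^{d/2})$. So $j-E=\nabla h$, where $\dv(w\nabla h)=0$ and $\|\nabla h\|_{\BB_R}^2=O(R^d)$. For $z\in\R^d$, the function $v=h(\cdot+z)-h$ solves the same equation, and $\|v\|_{\BB_R}^2=O(R^d)$. Since $s+2>d$, \eqref{moser} gives $v=0$. Thus $h$ depends only on $y$, and $h'=a|y|^{-\gamma}$ for a constant $a$. Then $\|\nabla h\|_{\BB_R}^2$ is a positive multiple of $a^2R^{d+2\alpha}$, which forces $a=0$.
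\end{proof}

\section{Optimal bounds on the discrepancy}

In this section $\omega$ is positive and nonincreasing on $[1,\infty)$, and we consider the hypothesis
\begin{equation}\label{omega}
|D(x,r)|\le Cr^\beta\omega(r)\qquad\text{for all }x\in\R^d,\ r\ge1 .
\end{equation}
Recall that $\beta=d-1$ in the Coulomb case. We state the results for $\W$ and $\tW$. By Theorem~$1'$ they also hold for the planar energies $W$ and $\tilde W$, with \eqref{S2} in place of \eqref{S}.

\begin{thm}\label{dini}
Assume \eqref{S} and \eqref{omega}.

{\rm(i)} If $\int_1^\infty\omega^2\,dr/r<\infty$, then $\tW(\Lambda)<+\infty$. In the Riesz case also $\W(\Lambda)<+\infty$.

{\rm(ii)} In the Coulomb case, if $\int_1^\infty\omega\,dr/r<\infty$, then $\W(\Lambda)<+\infty$.
\end{thm}

\begin{proof}
In both cases $\int\omega^2\,dr/r<\infty$, which gives \eqref{D}. It remains to check \eqref{L}.

Let $u\in C_c^2(B_{2R})$ with $\|u\|_\infty+R^2\|\nabla^2u\|_\infty\le1$. By symmetry of the kernels, $|u-\rho*u|\le CR^{-2}$ and $|(b_r-\tau_r)*u|\le C(r/R)^2$. Also $|\mu*b_r|\le Cr^{-\alpha}\omega(r)$. Using \eqref{calderon} with $T=R$, and $2-\alpha\ge1$, we find
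$$
|\la\mu,u\ra|\le CR^\beta\Big(\frac1R+\omega(R)+\frac1R\int_1^R\omega(r)\,dr\Big).
$$
Hence the first bound in \eqref{far} improves by the factor
$$
\omega_n=2^{-n}+\sum_{i=0}^n2^{i-n}\omega(2^i).
$$
For $q=1,2$, the sequence $(\omega_n)$ is in $\ell^q$ if $\int\omega^q\,dr/r<\infty$.

In case (ii) we get $|V_n(0)|\le C\omega_n$ for $n\ge1$. So $M_N$ is bounded, which is \eqref{L}. In the Riesz case we get for $y\ge1$
$$
y^{1-\alpha}|A(y)|\le C\sum_n\omega_n\min\big((2^n/y)^\beta,(y/2^n)^{1-\alpha}\big).
$$
Since $y^\gamma\,dy=y^{2-2\alpha}\,dy/y$, Young's inequality gives $\int_1^\infty y^\gamma|A|^2\,dy\le C\sum_n\omega_n^2$.
\end{proof}

\begin{pro}\label{opt}
Assume that $r^\e\omega(r)\to\infty$ for every $\e>0$.

{\rm(i)} If $m>0$ and $\int_1^\infty\omega^2\,dr/r=\infty$, there is a uniform $\Lambda$ satisfying \eqref{omega} with $\tW(\Lambda)=\W(\Lambda)=+\infty$.

{\rm(ii)} In the Coulomb case, if $m\ge0$ and $\int_1^\infty\omega\,dr/r=\infty$, there is a uniform $\Lambda$ satisfying \eqref{omega} with $\W(\Lambda)=+\infty$ and $\tW(\Lambda)<+\infty$.
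\end{pro}

We will use Landau's estimate (see for instance \cite{Hl}): for all $x\in\R^d$ and $r\ge1$,
\begin{equation}\label{landau}
\big|\sharp(\Z^d\cap B(x,r))-|B_r|\big|\le Cr^{d(d-1)/(d+1)} .
\end{equation}
Its usual proof by Poisson summation is uniform in $x$. We write the exponent as $\beta-\theta$, where $0<\theta\le\beta$.

We also need a way to disprove \eqref{D}. For a uniform set $\Lambda$ and $\xi\ne0$, let
$$
a_\Lambda(\xi)=\lim_{R\to\infty}\frac1{|B_R|}\sum_{p\in\Lambda\cap B_R}e^{-i\xi\cdot p}.
$$
This limit exists if $\Lambda$ differs from periodic sets by sets of arbitrarily small upper density, and it is then the limit of the coefficients of these periodic sets. This will be the case in our examples.

\begin{lem}\label{bessel}
Let $\Lambda$ be uniform and satisfy \eqref{D}. Let $\xi_n$ be distinct vectors with $0<|\xi_n|\le1/2$ for which $a_\Lambda(\xi_n)$ exists. Then $\sum_n|\xi_n|^{-2\alpha}|a_\Lambda(\xi_n)|^2<\infty$.
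\end{lem}

\begin{proof}
Fix $r$. The mean of $(\mu*b_r)e^{-i\xi_n\cdot x}$ over $B_R$ tends to $a_\Lambda(\xi_n)\hat b_1(r\xi_n)$. The exponentials are asymptotically orthonormal for these means, so Bessel's inequality gives
$$
\liminf_{R\to\infty}\frac1{|B_R|}\int_{B_R}|\mu*b_r|^2\ge\sum_n|a_\Lambda(\xi_n)|^2|\hat b_1(r\xi_n)|^2 .
$$
By \eqref{Dbis} and Fatou's lemma, the right-hand side is integrable on $[1,\infty)$ against $r^{2\alpha}\,dr/r$. To conclude, note that $\hat b_1(r\xi_n)\ge\cos1$ when $1/2\le r|\xi_n|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{opt}]
If $m>0$ we take $m=1$. For other positive $m$ one dilates the sets below by $m^{-1/d}$, which only changes the constants.

Fix an integer $K\ge d/\alpha$ and let $\lambda_n=2^{Kn}$. Let $\ell_n$ be the smallest power of $2$ such that
$$
\e_n:=\lambda_n^\alpha\ell_n^{-d}\le\omega(\lambda_n^2).
$$
Then $\ell_{n+1}\ge2\ell_n$ and $\e_n>2^{-d}\omega(\lambda_n^2)$. Hence $\sum\e_n^q=\infty$ whenever $\int\omega^q\,dr/r=\infty$. Since $\alpha\le d/2$, there is $n_0$ such that $2\le\ell_n\le\lambda_n/8$ for $n\ge n_0$. Only these indices will be used.

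Given $r\ge1$, let $N\ge n_0$ be the first index with $\lambda_N>r$. Then
\begin{equation}\label{count}
r^{\beta-\theta}+r^\beta\sum_{n<N}\e_n(\lambda_n/r)^\theta+(r/\ell_N)^d+1\le Cr^\beta\omega(r).
\end{equation}
Indeed, $\e_n\le\omega(r)$ when $\lambda_n^2\ge r$, and the other terms of the sum add up to $O(r^{-\theta/2})$. Moreover $(r/\ell_N)^d=\e_Nr^d\lambda_N^{-\alpha}\le r^\beta\omega(r)$.

\emph{Proof of} (i). Let
$$
F_n=\{x\in\ell_n(e_1+2\Z^d):\ \sin(2\pi x_1/\lambda_n)>0\},\qquad F_n'=F_n+\tfrac12(\lambda_n+1)e_1,
$$
$$
\Lambda=\Big(\Z^d\setminus\bigcup_nF_n\Big)\cup\bigcup_nF_n'\subset\tfrac12\Z^d .
$$
Both $F_n$ and $F_n'-e_1/2$ lie in $\ell_n(e_1+2\Z^d)$, and these cosets are pairwise disjoint. The sets $F_n$ and $F_n'$ consist of the same number of translates of $\lambda_n\Z^d$, and this number is at most $(\lambda_n/\ell_n)^d=\e_n\lambda_n^\beta$. For $n<N$, \eqref{landau} shows that their numbers of points in $B(x,r)$ differ by at most $C\e_nr^\beta(\lambda_n/r)^\theta$. All the sets with $n\ge N$ lie in two translates of $\ell_N\Z^d$, so together they have at most $C((r/\ell_N)^d+1)$ points in $B(x,r)$. Thus \eqref{omega} follows from \eqref{landau} and \eqref{count}.

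We now compute $a_\Lambda$ at $\xi_n=2\pi e_1/\lambda_n$. The set $\Z^d$ and the sets $F_l,F_l'$ with $l<n$ are invariant under translation by $\lambda_ne_1/2$, so they contribute nothing. For $l>n$, the pair $F_l,F_l'$ contributes $(e^{-i\pi/\lambda_n}-1)a_{F_l}(\xi_n)$, and these terms add up to $O(\ell_n^{-d}/\lambda_n)$. The pair $F_n,F_n'$ contributes $-(e^{-i\pi/\lambda_n}+1)a_{F_n}(\xi_n)$. By the definition of $F_n$ we have $|\operatorname{Im}a_{F_n}(\xi_n)|\ge\ell_n^{-d}/C$. Therefore $|\xi_n|^{-\alpha}|a_\Lambda(\xi_n)|\ge\e_n/C$ for large $n$. By Lemma~\ref{bessel} condition \eqref{D} fails, and both energies are infinite by Theorem~\ref{main}.

\emph{Proof of} (ii). Let
$$
\Sigma=\tfrac12e_1+\bigcup_n\big(\ell_n\Z^d\cap[\lambda_n,2\lambda_n)^d\big).
$$
Take $\Lambda=\Sigma$ if $m=0$, and $\Lambda=\Z^d\cup\Sigma$ if $m=1$. The $n$-th piece of $\Sigma$ has $\e_n\lambda_n^\beta$ points, which is at most $\e_nr^\beta(\lambda_n/r)^\theta$ if $n<N$. The pieces with $n\ge N$ lie in one translate of $\ell_N\Z^d$. So \eqref{omega} follows again from \eqref{landau} and \eqref{count}.

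By symmetry, $\Z^d$ does not contribute to $L(R)$. By monotone convergence, and since $\beta=d-1$,
$$
\lim_{R\to\infty}L(R)\cdot e_1=\sum_{p\in\Sigma}\frac{p_1}{|p|^d}\ge\frac1C\sum_n\e_n=+\infty .
$$
Hence $\W(\Lambda)=+\infty$. Finally $D(x,r)\ge-Cr^{\beta-\theta}$, so that $\tW(\Lambda)<+\infty$ by Theorem~\ref{oneside} below.
\end{proof}

\section{The critical case}

Proposition~\ref{opt} with $\omega=1$ shows that, when $m>0$, the critical bound $|D(x,r)|\le Cr^\beta$ implies the finiteness of neither energy. In the plane, a subset of $\Z^2$ already shows this.

\begin{thm}\label{fold}
Let $d=2$, $s=0$, $m=1/2$ and $\Lambda=P\times\Z$, where $P=\{2^n(4i+1):n\ge0,\ i\in\Z\}$. Then $|D(x,r)|\le Cr$ for all $x\in\R^2$ and $r\ge1$, and $\tilde W(\Lambda)=+\infty$.
\end{thm}

\begin{proof}
The set $P$ is the disjoint union of the progressions $P_n=2^n+2^{n+2}\Z$, whose densities add up to $1/2$. With $\lambda=2^{n+2}$, the set $P_n\times\Z$ consists of $\lambda$ translates of $\lambda\Z^2$. If $\lambda\le r$, then by \eqref{landau} it has $\pi r^2/\lambda+O(\lambda^{1/3}r^{2/3})$ points in $B(x,r)$. These errors add up to $O(r)$. The remaining sets $P_n\times\Z$ have total density $O(1/r)$. They lie in $2^N\Z\times\Z$ for some $N$ with $2^N>r/4$, so together they have $O(r)$ points in $B(x,r)$. This proves the bound on $D$.

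On $\Z\setminus\{0\}$ we have
$$
\indic_P=\frac12+\frac12\sum_{n\ge0}\big(\indic_{P_n}-\indic_{P_n+2^{n+1}}\big).
$$
The $n$-th term changes sign under translation by $2^{n+1}$, so its frequencies are odd multiples of $2\pi/2^{n+2}$. It is therefore the only term which contributes to $a_\Lambda$ at $\xi_n=2\pi e_1/2^{n+2}$. We find $|a_\Lambda(\xi_n)|=2^{-n-2}=|\xi_n|/2\pi$. By Lemma~\ref{bessel} condition \eqref{D} fails, and Theorem~$1'$ gives $\tilde W(\Lambda)=+\infty$.
\end{proof}

Such examples require large discrepancies of both signs, as our last result shows.

\begin{thm}\label{oneside}
Assume \eqref{S}, and assume that $|D(x,r)|\le Cr^\beta$ for all $x\in\R^d$ and $r\ge1$. Suppose that one of the functions $D$ and $-D$ is bounded above by $r^\beta\omega(r)$ for all such $x$ and $r$, where $\omega\ge0$ and $\int_1^\infty\omega\,dr/r<\infty$. Then $\tW(\Lambda)<+\infty$. The same holds for the planar energy $\tilde W$, with \eqref{S2} in place of \eqref{S}.
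\end{thm}

\begin{proof}
Let $1\le r\le R$. Then
$$
\int_{B_R}D(x,r)\,dx=\la\mu,\indic_{B_R}*\indic_{B_r}\ra=\int_{B_r}D(x,R)\,dx=O(r^dR^\beta).
$$
Since $|D|=2D_+-D=2D_-+D$, it follows that
$$
\int_{B_R}D(x,r)^2\,dx\le Cr^\beta\int_{B_R}|D(x,r)|\,dx\le Cr^{2\beta}\big(R^d\omega(r)+R^\beta r^\alpha\big).
$$
We integrate against $dr/r^{2\beta+1}$ over $[1,R]$. As $2\beta=d+s$ and $\alpha+\beta=d$, this gives \eqref{D}.
\end{proof}

\begin{rem}
If $m=0$ then $D\ge0$, so for uniform sets the critical bound alone implies $\tW(\Lambda)<+\infty$. By \eqref{landau}, Theorem~\ref{oneside} also applies to $\Z^2\setminus A$ when $\sharp(A\cap B(x,r))\le Cr$. This is the case treated in \cite{GS} by a max-flow/min-cut argument.
\end{rem}

\begin{rem}
Condition \eqref{L} cannot be dropped in the Riesz case either. Take $d=1$, $s=0$, $m=0$ and $\Lambda=\{n^2:n\ge1\}$. Then $\tW(\Lambda)<+\infty$ by Theorem~\ref{oneside}. However $|A(y)|\ge\sum_ny/(n^4+y^2)\ge y^{-1/2}/C$ for $y\ge1$, so that $\W(\Lambda)=+\infty$.
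\end{rem}

\end{document}
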